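# Crossing Numbers of Cartesian Products with Stars and of Join Products, up to an Additive Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The crossing numbers of the Cartesian product of a graph $G$ with a star, and of the join of $G$ with isolated vertices, a path or a cycle, have mostly been found for one small graph $G$ at a time. The 2026 proof of Zarankiewicz's conjecture gives the quadratic term for joins, but not the linear term, which is the first to depend on the edges of $G$. We determine both terms, with an error bounded in terms of $G$ alone. Our formula for joins holds for every graph of even order, and our formula for Cartesian products with stars holds for almost every graph of even order. In each case the linear coefficient is a minimum over the cyclic orders of $V(G)$. The lower bounds rest on a characterisation of the crossing-minimal drawings of $K_{m,n}$ for even $m$ and $n$: going straight ahead at every vertex splits such a drawing into 4-cycles that form an arrangement of pairwise crossing pseudocircles. A multigraph on seven vertices shows that the formula for joins can fail for odd order.

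## 1 Introduction

We write $D_n$ for $n$ isolated vertices, $C_n$ for the cycle on $n$ vertices, $S_n$ for the star $K_{1,n}$, and $W_k$ for the wheel with $k$ spokes. The *join* $G+H$ is the disjoint union of $G$ and $H$ together with all edges between them. The *Cartesian product* $G\Box S_n$ consists of a central copy of $G$ and $n$ further copies, each matched to the central copy vertex by vertex. We put $Z(m)=\lfloor m/2\rfloor\lfloor (m-1)/2\rfloor$ and $Z(m,n)=Z(m)Z(n)$.

Drawings lie on the oriented sphere and are in general position: curves have finitely many common interior points, each a proper crossing of exactly two curves. The *crossing number* $\mathrm{cr}(G)$ is the least number of crossings in a drawing of $G$. A drawing attaining it is *good*, meaning that no edge crosses itself or an adjacent edge, and no two edges cross twice.

Products with paths, cycles and stars, together with joins, supply most of the infinite families whose crossing numbers are known; see the survey of Clancy et al. [6]. Klešč [11] treated products of stars with graphs on four vertices, and Klešč and Schrötter [12] treated joins for that order. Graphs on five and six vertices have since been handled a few at a time (see, e.g., [15, 16]), using Kleitman's theorem [10] that $\mathrm{cr}(K_{m,n})=Z(m,n)$ for $m\le 6$. For products with paths, Asiri et al. [1] replaced such case analyses by one computational method, and they asked for similar progress on stars and other products. In 2026, OpenAI announced proofs of Zarankiewicz's conjecture $\mathrm{cr}(K_{m,n})=Z(m,n)$ [13] and of the Harary–Hill conjecture [14]. The former gives $\mathrm{cr}(G+D_n)=Z(m,n)+O(n)$ for each graph $G$ on $m$ vertices.

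Finding the linear term takes more than the value of $\mathrm{cr}(K_{m,n})$. This graph has many optimal drawings [3, 7], and the cost of inserting one edge of $G$ varies among them by an amount linear in $n$. A lower bound has to account for all of these drawings, and for the nearly optimal ones.

In this paper we do this when $m$ is even. For a cyclic order $\pi$ of $V(G)$, let $g_\pi(u,v)$ be the number of vertices strictly inside a shorter arc between $u$ and $v$, and let
$$\mathrm{ov}(G,\pi)=\sum_{uv\in E(G)}g_\pi(u,v).$$
Let $\mathrm{cone}(G,\pi)$ be the least number of crossings in a drawing of $G+D_1$, not necessarily good, in which the edges leave the new vertex in the order $\pi$. Both quantities are unchanged when $\pi$ is reversed. Put
$$\alpha(G)=\min_\pi \tfrac12\mathrm{ov}(G,\pi),\qquad \beta(G)=\min_\pi\Big(\tfrac12\mathrm{ov}(G,\pi)+\mathrm{cone}(G,\pi)\Big).$$
Our main result, Theorem 11, states that for every graph $G$ of even order $m\ge4$,
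$$\mathrm{cr}(G+D_n)=Z(m,n)+\alpha(G)\,n+O(1),$$
and that the same holds for joins with paths and cycles. It also states that
$$\mathrm{cr}(G\Box S_n)=Z(m,n)+\beta(G)\,n+O(1)$$
under a connectivity condition which almost all graphs satisfy. Both formulas rest on Theorem 5, which characterises the optimal drawings of $K_{m,n}$ for even $m$ and $n$. To our knowledge, such a description was previously available only in small cases, notably for $K_{5,n}$ [7].

Several of our tools come from earlier work. Signed crossings go back to Tutte [17]. The polynomial spaces, bilinear form and interpolation argument of Section 2 are taken from the proof in [14], as presented by Balko [2]. The inequality in Theorem 4 is a weighted form of a case of [13], and we claim no novelty for it or for its reduction to linear algebra. We prove it because we need its equality case, so nothing here depends on [13, 14]. The normalisation in Lemma 3 follows Kempf and Ness [9]. The reduction to boundedly many rotations follows [5, 8], and the contraction in Section 4.1 is a randomised form of Bokal's zip argument [4].

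Section 2 introduces a weighted problem and analyses its equality case. Section 3 deduces the structure of optimal drawings. Sections 4 and 5 give the lower and upper bounds. Section 6 combines them, evaluates some examples and discusses odd order, and Section 7 concludes.

## 2 Weighted spider families

Throughout Sections 2–4, $m=2r\ge4$ and $d=Z(m)=r(r-1)$. Fix a set $R$ of $m$ points on the sphere, called *roots*. A *spider* is a crossing-free drawing of $K_{1,m}$ whose leaves are the roots. We use the same letter for a spider and its centre, and write $ai$ for the leg directed from $a$ to the root $i$.

The *rotation* $\pi_a$ is the counterclockwise order of the legs at $a$. The $r-1$ roots just before $k$ in $\pi_a$ are its *predecessors* at $a$, the $r-1$ roots just after it are its *successors*, and the remaining root is *opposite* to $k$. Let $T_a(i,k)$ be $1$ if $i$ is a predecessor of $k$, $-1$ if it is a successor, and $0$ otherwise. The matrix $T_a$ is antisymmetric, and its rows and columns sum to zero.

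For distinct spiders, let $\mathrm{cr}(a,b)$ be the number of crossings between them, and put $\mathrm{cr}(a,a)=d$. This convention reflects the following *copying* operation. Split $\pi_a$ into two intervals of $r$ roots. Place several new centres on a short horizontal segment at $a$. Send their legs to the first interval upwards and their legs to the second interval downwards, and then follow the legs of $a$ in parallel. Each copy has rotation $\pi_a$ and crosses all other curves as $a$ does. Any two copies cross $2\binom r2=d$ times. The copies arrive consecutively at every root, in one order at the roots of the first interval and in the reverse order at the others.

A *weighted family* is a finite set of spiders with positive weights $\mu_a$ summing to $1$. We write $\mathbb E$ for the average over independent indices drawn from $\mu$. The family is *tight* if $\mathbb E\,\mathrm{cr}(a,b)=d/2$. A good drawing of $K_{m,n}$ with $x$ crossings gives a family with uniform weights and $\mathbb E\,\mathrm{cr}(a,b)=(nd+2x)/n^2$. For even $n$, this family is tight exactly when $x=Z(m,n)$.

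We consider matrices indexed by $R$ and ignore their diagonals. Write $A\sim B$ if $A(i,k)-B(i,k)$ is a function of $i$ plus a function of $k$. For $a\ne b$, let $J_{ab}(i,k)$ be the signed number of crossings of $ai$ and $bk$, where a crossing is positive if $bk$ passes from the right of $ai$ to its left. Let $J_{aa}(i,k)$ be $1$ if $i<k$ and $0$ otherwise, where the roots are numbered $1,\dots,m$ along $\pi_a$ from any starting point.

**Lemma 1.** *For any finite set of spiders there are real matrices $A_a$ such that $J_{ab}\sim A_a-A_b^{\mathsf T}$ for all $a,b$, including $a=b$ with any starting point.*

*Proof.* Delete a point away from the spiders and work in the complex plane. Let $\theta(\gamma,p)$ be the change in $\arg(z-p)/2\pi$ along a curve $\gamma$, and set $A_a(i,k)=\theta(ai,k)$.

Let $a\neq b$ and $i\ne k$. The difference of a point of $ai$ and a point of $bk$ defines a map from a square to the plane. Its zeros are the crossings of the two legs. Counting them by the winding number along the boundary of the square gives
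$$J_{ab}(i,k)=\theta(ai,k)-\theta(bk,i)-\theta(ai,b)+\theta(bk,a).$$
The last two terms depend only on $i$ and only on $k$, respectively, so $J_{ab}\sim A_a-A_b^{\mathsf T}$.

Up to an orientation-preserving homeomorphism, $a$ is a fan lying above the roots $1,\dots,m$ on a horizontal line. Draw a second fan $a'$ with its centre slightly to the left. Then $J_{aa'}=J_{aa}$. Each leg $a'i$ is homotopic, avoiding the other roots, to the segment $a'a$ followed by $ai$. Hence $A_{a'}\sim A_a$, and the case $a=b$ follows. ∎

With the roots numbered along $\pi_a$, let
$$X=\{(i,k):i<k\le r\}\cup\{(i,k):r<k<i\},$$
a set of $d$ pairs. Subtracting $1$ from the last $r$ columns of $J_{aa}$ shows that
$$J_{aa}\sim T_a\mathbf 1_X, \tag{1}$$
where the product is entrywise.

Put $\langle A,B\rangle=\sum_{i\ne k}A(i,k)B(i,k)$. Pairing with $T_b$ respects $\sim$. By (1) we have $\langle A_b-A_b^{\mathsf T},T_b\rangle=d$, and antisymmetry gives $\langle A_b,T_b\rangle=-\langle A_b^{\mathsf T},T_b\rangle=d/2$. Therefore
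$$\mathrm{cr}(a,b)\ \ge\ \langle J_{ab},T_b\rangle=\langle A_a,T_b\rangle+d/2. \tag{2}$$
In particular, we recover the known fact that $\mathrm{cr}(a,b)\ge d$ when $\pi_a=\pi_b$.

Next, choose distinct real numbers $t_i$ for $i\in R$, and put
$$\lambda_i=\prod_{j\ne i}(t_i-t_j)^{-1},\qquad w_{ik}=\lambda_i\lambda_k(t_i-t_k),\qquad f_Y(x)=\prod_{i\in Y}(x-t_i).$$
Let $V$ be the space of polynomials of degree at most $r-2$ in $x$ and at most $r-1$ in $y$. Let $W$ be the space with these bounds exchanged. Both have dimension $d$. A matrix $A$ defines a bilinear form on $V\times W$, also regarded as a map $V\to W^*$, by
$$\Phi_A(F,F')=\sum_{i\neq k}A(i,k)\,w_{ik}\,F(t_i,t_k)\,F'(t_i,t_k).$$
By Lagrange interpolation, $\sum_i\lambda_ip(t_i)=0$ whenever $\deg p\le m-2$. Since $(x-y)FF'$ has degree at most $m-2$ in each variable, $A\sim B$ implies $\Phi_A=\Phi_B$. The rank of $\Phi_A$ is at most the number of nonzero entries of $A$.

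Write $\Phi_a$ for the form of $J_{aa}$. If it is invertible, its inverse is an element of $V\otimes W$, namely
$$K_a(x,y;x',y')=\sum_\nu F_\nu(x,y)F'_\nu(x',y')$$
for any bases $(F_\nu)$ and $(F'_\nu)$ that are dual under $\Phi_a$.

**Lemma 2.** *The form $\Phi_a$ is invertible. If the root $k$ has predecessors $P$, successors $N$ and opposite root $k'$ at $a$, then*
$$\lambda_kK_a(x,t_k;x',t_k)=(x'-t_{k'})\,\frac{f_P(x)f_N(x')-f_N(x)f_P(x')}{x-x'}. \tag{3}$$

*Proof.* We first show that a polynomial in $V$ or $W$ which vanishes at $(t_i,t_k)$ for all $(i,k)\in X$ is zero. We use induction on $r$; for $r=1$ both spaces are zero.

Columns $r$ and $r+1$ each contain $r-1$ points of $X$. So such an $F\in V$ is divisible by $(y-t_r)(y-t_{r+1})$. The quotient lies in the space $W$ for $r-1$, and vanishes on the set $X$ formed from the other roots. Hence it is zero. For $F\in W$, use rows $1$ and $2r$ in the same way.

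Evaluation on $X$ is thus bijective on both spaces. By (1), $\Phi_a$ is diagonal in the two Lagrange bases, with nonzero entries $T_a(i,k)w_{ik}$. So it is invertible. Moreover, $K_a$ vanishes at two distinct points of $X$, and equals $T_a(i,k)/w_{ik}$ when both points are $(i,k)$.

Both sides of (3) have degree at most $r-2$ in $x$ and at most $r-1$ in $x'$. Number the roots so that $k=r$, and let $x'=t_i$ with $i\in P$. Both sides vanish at $x=t_j$ for $j\in P\setminus\{i\}$. At $x=t_i$ both equal
$$\frac1{\lambda_i(t_i-t_k)}=f_P'(t_i)f_N(t_i)(t_i-t_{k'}).$$
So they agree for all $x$. Numbering the roots so that $k=r+1$ gives the same conclusion for $i\in N$, with the sign reversed on both sides. The two sides therefore agree for $2r-2\ge r$ values of $x'$, and so they are equal. ∎

**Lemma 3.** *Let $\sigma_a$ be finitely many linear maps of $\mathbb C^h$ with $\sigma_a^2=I$, carrying positive weights $\mu_a$ that sum to $1$. Then*
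$$\mathbb E\dim\ker(\sigma_a+\sigma_b)\le h/2.$$
*If equality holds, then the $\sigma_a$ commute and $\mathbb E\,\sigma_a=0$.*

*Proof.* Let $E_a^\pm$ be the eigenspaces of $\sigma_a$. The kernel of $\sigma_a+\sigma_b$ is invariant under $\sigma_a$, so it equals $(E_a^+\cap E_b^-)\oplus(E_a^-\cap E_b^+)$.

For an involution $\sigma$, form a matrix from orthonormal bases of its two eigenspaces, and let $\nu(\sigma)\in(0,1]$ be the modulus of its determinant. The function $\nu$ is continuous, and a positive lower bound on $\nu(\sigma)$ bounds $\|\sigma\|$. Take a sequence of simultaneous conjugates of $(\sigma_a)$ along which $\prod_a\nu(\sigma_a)^{\mu_a}$ tends to its supremum. This sequence is bounded, so a subsequence converges to a tuple of involutions $(\tau_a)$. By continuity, no conjugate of $(\tau_a)$ has a larger product than $(\tau_a)$ itself.

Let $P_a$ and $Q_a$ be the orthogonal projections onto the eigenspaces of $\tau_a$ for $+1$ and $-1$. Under conjugation by $e^{\varepsilon B}$ with $B$ Hermitian, the derivative of $\log\nu(\tau_a)$ at $\varepsilon=0$ is $\operatorname{tr}((I-P_a-Q_a)B)$. Hence $\mathbb E(P_a+Q_a)=I$.

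The eigenvalues of $P_aQ_bP_a$ lie in $[0,1]$, and the multiplicity of $1$ is $\dim(\operatorname{im}P_a\cap\operatorname{im}Q_b)$. Kernel dimensions cannot drop in a limit. With $M=\mathbb EP_a$, we therefore have
$$\mathbb E\dim\ker(\sigma_a+\sigma_b)\le2\,\mathbb E\operatorname{tr}(P_aQ_b)=2\operatorname{tr}(M(I-M))\le h/2.$$

Suppose that equality holds. Then $M=I/2$, and each $P_aQ_bP_a$ is a projection, which means that $P_a$ and $Q_b$ commute. Taking $a=b$ gives $Q_a=I-P_a$. So the maps $\tau_a=2P_a-I$ commute and have mean zero.

We transfer this to the $\sigma_a$ by induction on $h$; for $h=1$ we have $\sigma_a=\tau_a$. Let $h>1$. Words in the $\sigma_a$ have the same traces as the corresponding words in the $\tau_a$. Hence $\operatorname{tr}(uvw)=\operatorname{tr}(vuw)$ throughout the algebra they generate, which is therefore not the full matrix algebra. By Burnside's theorem there is a proper nonzero invariant subspace, and in a suitable basis
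$$\sigma_a=\begin{pmatrix}\sigma'_a&c_a\\0&\sigma''_a\end{pmatrix}.$$
The dimension of $\ker(\sigma_a+\sigma_b)$ is at most the sum of the corresponding dimensions for the two diagonal blocks. So both blocks attain equality in the lemma, and these dimensions add exactly for every pair $a,b$. By induction we may take the blocks to be diagonal, with entries $\epsilon_p(a),\eta_q(a)\in\{\pm1\}$ of mean zero.

Fix $p$ and $q$. Since $\sigma_a^2=I$, we have $c_a(p,q)=0$ whenever $\epsilon_p(a)=\eta_q(a)$. The indices with $(\epsilon_p,\eta_q)=(1,-1)$ have the same total weight as those with $(\epsilon_p,\eta_q)=(-1,1)$. Let $a$ be of the first kind and $b$ of the second. Since the kernel dimensions add, $c_a+c_b$ maps $\ker(\sigma_a''+\sigma_b'')$ into $\operatorname{im}(\sigma'_a+\sigma'_b)$. This forces $c_a(p,q)=-c_b(p,q)$.

Consequently $c_a(p,q)=\gamma_{pq}(\epsilon_p(a)-\eta_q(a))$ for a matrix $\gamma$ independent of $a$. That is, $c_a=\sigma_a'\gamma-\gamma\sigma_a''$. Conjugation by $\left(\begin{smallmatrix}I&\gamma\\0&I\end{smallmatrix}\right)$ now makes every $\sigma_a$ diagonal, with entries of mean zero. ∎

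These lemmas give two combinatorial properties of tight families.

**Theorem 4.** *Every weighted family satisfies $\mathbb E\,\mathrm{cr}(a,b)\ge d/2$. In a tight family, the following hold.*

*(a) For every root $k$ and every set $Y$ of $r-1$ other roots, the spiders at which $Y$ is the set of predecessors of $k$ have the same total weight as those at which $Y$ is the set of successors of $k$.*

*(b) If $ai$ crosses $bk$, then $T_a(i,k)=T_b(i,k)\ne0$.*

*Proof.* In the complexification of $V\oplus W^*$, let $E_a^+$ and $E_a^-$ be the graphs of $\Phi_{A_a}$ and $\Phi_{A_a^{\mathsf T}}$. The difference of these two maps is $\Phi_a$, so the graphs are complementary. Let $\sigma_a$ be the involution with these eigenspaces. By Lemma 1,
$$\dim(E_a^+\cap E_b^-)=d-\operatorname{rank}\Phi_{J_{ab}}\ge d-\mathrm{cr}(a,b).$$
Lemma 3 with $h=2d$ gives the inequality.

If the family is tight, then $\mathbb E\,\sigma_a=0$. The block of $\sigma_a$ mapping $W^*$ to $V$ is $2\Phi_a^{-1}$, so $\mathbb EK_a=0$. Let $c_Y$ be the difference of the two weights in (a). Averaging (3) gives
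$$\sum_Yc_Y\,f_Y(x)\,f_{R\setminus(Y\cup\{k\})}(x')=0.$$
This holds for all distinct real $t_i$, so it is a polynomial identity in $x$, $x'$ and the $t_i$. Given $Y_0$, substitute $t_i=x'$ for $i\in Y_0$ and $t_i=x$ otherwise. Only the term of $Y_0$ survives, so $c_{Y_0}=0$. This proves (a).

By (a), $\mathbb ET_b(i,k)=\sum_{Y\ni i}c_Y=0$. So the right side of (2) has mean $d/2$, and (2) is an equality for every pair. This means that every crossing of $ai$ with $bk$ has $i\ne k$ and has sign $T_b(i,k)$. Exchanging $a$ and $b$ reverses the sign of the crossing, so that sign also equals $-T_a(k,i)=T_a(i,k)$. This proves (b). ∎

In particular, when $m$ and $n$ are even, a drawing of $K_{m,n}$ with $Z(m,n)$ crossings is optimal, and hence good.

## 3 Using spider families to describe optimal drawings

Let $m=2r$ and $n=2s$, with $r,s\ge2$. In a drawing of $K_{m,n}$, call the $m$ vertices on one side roots and the other $n$ vertices centres. A *circle* is a closed walk, traversed once, that leaves each vertex along the edge opposite to the one by which it arrived. The circles partition the edges.

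**Theorem 5.** *A drawing of $K_{m,n}$ has $Z(m,n)$ crossings if and only if its circles are 4-cycles, drawn as simple closed curves, any two of which have exactly two common points. In that case every circle $akbk'$, with centres $a,b$ and roots $k,k'$, has the following properties.*

*(a) The predecessors of $k$ at $a$ are the successors of $k$ at $b$.*

*(b) No edge at $a$ crosses $bk$ or $bk'$.*

*(c) The circle separates the predecessors of $k$ at $a$ from the successors of $k$ at $a$.*

*Proof.* Suppose that the drawing has $Z(m,n)$ crossings. In the rotation at a root $k$, let $o(a,k)$ be the centre opposite to $a$, and let $P(a,k)$ and $N(a,k)$ be the $s-1$ centres preceding and following $a$.

A *halving* at $a$ is a function $\xi_a:R\to\{\pm1\}$ that equals $1$ exactly on an interval of $r$ roots in $\pi_a$. Choose a halving at every centre. Replace each $a$ by two copies, which arrive in the order $a^1,a^2$ at the roots with $\xi_a=1$ and in the order $a^2,a^1$ at the others. The new drawing has $4Z(m,n)+nd=Z(m,2n)$ crossings.

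Now exchange the roles of the two sides. The $m$ old roots become the centres of a tight family with uniform weights, whose roots are the $2n$ copies. Fix distinct $a,b$ and a set $Y$ of $s-1$ other centres. Let $Y^*$ consist of $b^2$ and both copies of each member of $Y$, so that $|Y^*|=n-1$. Put
$$U=\{k:o(a,k)=b,\ P(a,k)=Y\},\qquad U'=\{k:o(a,k)=b,\ N(a,k)=Y\}.$$
The predecessors of $a^1$ at $k$ form $Y^*$ exactly when $k\in U$ and $\xi_a(k)=\xi_b(k)=1$. Its successors form $Y^*$ exactly when $k\in U'$ and $\xi_a(k)=\xi_b(k)=-1$. Theorem 4(a) therefore gives
$$\sum_{j\in U}(1+\xi_a(j))(1+\xi_b(j))=\sum_{j\in U'}(1-\xi_a(j))(1-\xi_b(j)) \tag{4}$$
for all halvings $\xi_a$ and $\xi_b$.

Take any edge $ak$, and let $b=o(a,k)$ and $Y=P(a,k)$. Then $k\in U$ and $k\notin U'$. Let $k_a$ and $k_b$ be the roots opposite to $k$ at $a$ and at $b$. Two suitable halvings at $a$ have difference $2(\mathbf 1_k-\mathbf 1_{k_a})$, and likewise at $b$. Take the difference of (4) first in $\xi_a$ and then in $\xi_b$. It follows that the function
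$$(\mathbf 1_k-\mathbf 1_{k_a})(\mathbf 1_k-\mathbf 1_{k_b})=\mathbf 1_k+\mathbf 1_{k_a}\mathbf 1_{k_b}$$
has the same sum over $U$ as over $U'$. Its sum over $U$ is positive. Hence $k_a=k_b$, and this root $k'$ belongs to $U'$.

Thus $akbk'$ is a circle, and the predecessors of $a$ at $k$ are the successors of $a$ at $k'$. The same argument with the two sides of $K_{m,n}$ exchanged gives (a).

By (a), $T_a(i,k)=-T_b(i,k)$ for all $i$. Theorem 4(b) shows that no edge at $a$ crosses $bk$, and the same applies to $bk'$. This proves (b), and shows that the circle is a simple closed curve. The other edges at $a$ never cross this curve, so each ends on the side on which it starts. This proves (c).

Each side of a circle thus contains exactly $r-1$ roots. If two circles were disjoint, a side of one would contain the other together with one of its sides, and so would contain at least $r+1$ roots. Hence any two circles meet. They cross at every common point, including common vertices, so they meet at least twice.

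Finally, consider any drawing with $x$ crossings whose circles are 4-cycles drawn as simple closed curves. There are $rs$ circles. The number of common points, summed over pairs of circles, is
$$x+m\binom s2+n\binom r2=x-Z(m,n)+2\binom{rs}2 .$$
If $x=Z(m,n)$, each pair must therefore meet exactly twice. Conversely, if each pair meets exactly twice, then $x=Z(m,n)$. ∎

**Corollary 6.** *Consider a tight family with rational weights.*

*(a) A curve $\gamma$ joining roots $u$ and $v$, and avoiding the other roots and the centres, satisfies $\mathbb E\,\mathrm{cr}(\gamma,a)\ge\frac12\,\mathbb E\,g_{\pi_a}(u,v)$.*

*(b) If $k$ and $k'$ are opposite at $a$, then the family contains a spider $b\ne a$ whose path $kbk'$ does not cross $a$.*

*Proof.* Choose an even $n\ge4$ for which every $n\mu_a$ is an integer, and replace each $a$ by $n\mu_a$ copies. This gives a drawing of $K_{m,n}$ with $n^2d/4-nd/2=Z(m,n)$ crossings.

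Let $a$ be a centre of this drawing, and let $k$ lie strictly inside a fixed shorter arc of $\pi_a$ between $u$ and $v$. The root opposite to $k$ lies strictly inside the other arc. By Theorem 5(c), the circle through $ak$ separates $u$ from $v$. So $g_{\pi_a}(u,v)$ distinct circles through $a$ separate $u$ from $v$. Each circle has two centres, the circles are edge-disjoint, and $\gamma$ crosses every separating circle. This proves (a).

For (b), take the circle through $k$ and a copy of $a$. By Theorem 5(a), its other centre has a different rotation, so it is a copy of some $b\ne a$. Now apply Theorem 5(b). ∎

## 4 Using tight families to obtain lower bounds

An optimal drawing of $G+D_n$ need not contain an optimal drawing of $K_{m,n}$. The next lemma shows that passing to tight families loses only a constant.

Given a set of spiders, suppose that we have numbers $\ell(a)$ and $q(a,b)=q(b,a)\ge\mathrm{cr}(a,b)$, with $q(a,a)=d$. For a real vector $\mu$, write $q(\mu)=\sum_{a,b}\mu_a\mu_bq(a,b)$ and $\ell(\mu)=\sum_a\mu_a\ell(a)$. By Theorem 4, every probability vector satisfies $q(\mu)\ge d/2$. If equality holds, then the support of $\mu$ is a tight family on which $q=\mathrm{cr}$.

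**Lemma 7.** *Let $\mathcal F$ be a finite set of rational numbers, and let $\kappa$ be real. Suppose that there are $n$ spiders, that all values $q(a,b)$ and $\ell(a)$ lie in $\mathcal F$, and that $\ell(\mu)\ge\kappa$ for every rational probability vector with $q(\mu)=d/2$. Then*
$$\sum_{a<b}q(a,b)+\sum_a\ell(a)\ \ge\ Z(m,n)+\kappa n-C,$$
*where $C$ depends only on $m$, $\mathcal F$ and $\kappa$.*

*Proof.* We may assume that $n$ is large. Put $\varepsilon=1/n$ and $\varphi(\mu)=\frac12q(\mu)+\varepsilon\ell(\mu)$. The left side equals $n^2\varphi(\mu)-nd/2$ at the uniform vector. It therefore suffices to show that
$$\min\varphi\ge d/4+\kappa\varepsilon-O(\varepsilon^2),$$
where the minimum is over probability vectors.

Choose a minimiser $\mu$ whose support $B$ is minimal. Every nonzero $z\in\mathbb R^B$ with sum zero has $q(z)>0$. Otherwise we could move $\mu$ along $z$, without increasing $\varphi$, until a coordinate vanished. In particular, $q(a,b)<d$ for distinct $a,b\in B$. By (2), the spiders in $B$ have distinct rotations, so $|B|\le(m-1)!$. Hence there are only finitely many possibilities for the restrictions of $q$ and $\ell$ to $B$.

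On the affine space of vectors in $\mathbb R^B$ with sum $1$, the function $\varphi$ is strictly convex, and $\mu$ is its critical point. Solving the linear equations for that point gives
$$\mu=\mu^0+\varepsilon\mu^1,\qquad \varphi(\mu)=\tfrac12q(\mu^0)+\varepsilon\ell(\mu^0)-\tfrac12\varepsilon^2q(\mu^1).$$
Here $\mu^0$ and $\mu^1$ are rational vectors taken from a finite list that does not depend on $n$. Since $\mu\ge0$ and $\varepsilon$ is small, $\mu^0$ is a probability vector.

If $q(\mu^0)>d/2$, the excess is at least a fixed positive number, and the claim holds for small $\varepsilon$. If $q(\mu^0)=d/2$, then $\ell(\mu^0)\ge\kappa$, and the claim holds again. ∎

**Lemma 8.** *Every loopless multigraph $G$ of order $m$ satisfies $\mathrm{cr}(G+D_n)\ge Z(m,n)+\alpha(G)n-O(1)$.*

*Proof.* Take an optimal drawing. The vertices of $D_n$ are the centres of $n$ spiders on the roots $V(G)$. Let $q=\mathrm{cr}$, and let $\ell(a)$ count the crossings of $a$ with edges of $G$. These numbers are bounded in terms of $G$, because the drawing is good. For a tight family with rational weights, summing Corollary 6(a) over the edges of $G$ gives
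$$\ell(\mu)\ge\tfrac12\,\mathbb E\,\mathrm{ov}(G,\pi_a)\ge\alpha(G).$$
Now apply Lemma 7. ∎

### 4.1 Cartesian products with stars

A *routing* of $G$ consists of a vertex $o$ and a path from $o$ to every vertex. The *load* $L(e)$ of an edge is the number of these paths that use it. Call $G$ *well connected* if it has a vertex adjacent to all others, or if it has a random routing in which every edge has expected load less than $1$.

For example, suppose that any two nonadjacent vertices have at least three common neighbours. Choose $o$ uniformly. Reach its neighbours directly, and reach every other vertex through a uniformly chosen common neighbour. An edge $xy$ is used directly by two ordered pairs of vertices. Each third vertex gives at most two further ordered pairs that may use $xy$, each with probability at most $1/3$. The expected load is therefore at most $\frac1m\big(2+\frac23(m-2)\big)<1$. In particular, almost all graphs are well connected.

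**Lemma 9.** *Every well connected graph $G$ of order $m$ satisfies $\mathrm{cr}(G\Box S_n)\ge Z(m,n)+\beta(G)n-O(1)$.*

*Proof.* Take an optimal drawing, and let the vertices of the central copy be the roots. A *petal* is one of the other copies together with its $m$ edges to the roots. We first replace the petals by spiders.

If $G$ has a vertex adjacent to all others, use the routing by single edges from that vertex, and set $\eta=1$. Otherwise use the random routing, and choose a rational $\eta>0$ such that all expected loads are at most $1-\eta$. Choose the routings in the petals independently. Extend each path to its root, so that each edge to a root has load $1$.

In each petal, draw these $m$ paths as curves close to the edges they use. Keep them parallel wherever they cross an edge outside that petal. Remove self-crossings of the curves by deleting loops. Remove a crossing of two curves by exchanging their initial segments and pulling them apart. Each step reduces the number of crossings among the curves, so the process ends with a spider. We give it the same name as its petal.

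Let $p$ be a crossing of an edge $e$ of petal $a$ with an edge $f$ of another petal $b$. The two spiders cross $M_p\le L(e)L(f)$ times near $p$, where $M_p$ is the product of their numbers of strands there. Define
$$q(a,b)=\mathrm{cr}(a,b)+\eta\cdot\big|\{p:M_p=0\}\big|,$$
where $p$ ranges over the crossings between the two petals, and put $q(a,a)=d$.

If both loads are always at most $1$, then $p$ contributes at most $1$ to $q(a,b)$. In the remaining cases, independence shows that its expected contribution is at most $(1-\eta)+\eta=1$.

Let $x_a$ be the number of crossings within petal $a$. Let $\ell(a)$ be $x_a$ plus the number of crossings of spider $a$ with the central copy. All expected loads are at most $1$, so some choice of routings gives
$$\mathrm{cr}(G\Box S_n)\ge\sum_{a<b}q(a,b)+\sum_a\ell(a).$$
The drawing is good and the loads are at most $m$. Hence the values of $q$ and $\ell$ lie in a finite set of rationals that depends only on $G$.

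Now let $\mu$ be a rational probability vector with $q(\mu)=d/2$. Its support is tight, and $M_p>0$ at every crossing between two of its petals. We claim that
$$x_a\ge\mathrm{cone}(G,\pi_a) \tag{5}$$
for every $a$ in the support.

For each of the $r$ pairs $k,k'$ opposite at $a$, take the path $kbk'$ given by Corollary 6(b). This path does not cross spider $a$. It does not cross petal $a$ either, since at any such crossing $M_p>0$ would force a crossing with the spider.

The complement of spider $a$ is an open disc whose boundary visits the roots in cyclic order. The ends of any two of our $r$ paths alternate on this boundary, so the two paths meet. Their interiors therefore lie in a single component of the complement of the union of petal $a$ and spider $a$, and every root is accessible from this component. Draw a new spider in it. The new spider does not cross spider $a$, so its rotation is the reverse of $\pi_a$. Together with petal $a$, it forms a drawing of a subdivision of $G+D_1$ with $x_a$ crossings. This proves (5).

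By (5) and Corollary 6(a),
$$\ell(\mu)\ge\mathbb E\Big(\mathrm{cone}(G,\pi_a)+\tfrac12\mathrm{ov}(G,\pi_a)\Big)\ge\beta(G).$$
Lemma 7 completes the proof. ∎

## 5 Upper bounds

The matching drawings are the usual ones built on Zarankiewicz's construction, and they exist for either parity of $m$. When $m$ is odd, copying uses intervals of sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$, and two copies again cross $Z(m)$ times.

**Lemma 10.** *Let $G$ have $m$ vertices, and let $H$ be a spanning subgraph of $C_n$. Then*
$$\mathrm{cr}(G+H)\le Z(m,n)+\alpha(G)n+O(1),\qquad \mathrm{cr}(G\Box S_n)\le Z(m,n)+\beta(G)n+O(1).$$

*Proof.* Place the vertices of $G$ on the equator in the cyclic order $\pi$, and draw one spider in each hemisphere. Replace the northern spider by $\lfloor n/2\rfloor$ copies and the southern one by $\lceil n/2\rceil$ copies, using the same two intervals for both. This draws $K_{m,n}$ with $Z(m,n)$ crossings. Draw each edge of $G$ just north of a shorter arc of the equator. This adds $\lfloor n/2\rfloor\,\mathrm{ov}(G,\pi)+O(1)$ crossings.

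For the join, connect consecutive centres along their two segments. Close the cycle through the two gaps of the equator between the intervals. These edges cross only edges of $G$, and do so $O(1)$ times.

For the Cartesian product, take a drawing attaining $\mathrm{cone}(G,\pi)$ and remove a small disc around its new vertex. Substitute what remains, reflected if necessary, for a small disc around each centre. This adds $n\cdot\mathrm{cone}(G,\pi)$ crossings. In both cases, choose the best $\pi$. ∎

## 6 Results and calculations

Lemmas 8, 9 and 10 together give our main result.

**Theorem 11.** *Let $G$ have even order $m\ge4$.*

*(a) For every spanning subgraph $H$ of $C_n$, and in particular for $n$ isolated vertices, the path and the cycle,*
$$\mathrm{cr}(G+H)=Z(m,n)+\alpha(G)\,n+O(1).$$
*Here $G$ may have parallel edges.*

*(b) If $G$ is well connected, as almost all graphs are, then*
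$$\mathrm{cr}(G\Box S_n)=Z(m,n)+\beta(G)\,n+O(1).$$

*The implied constants depend only on $G$.*

Part (a) covers all 156 graphs on six vertices. For each of them, finding $\alpha(G)$ means comparing 60 cyclic orders. The following table gives some examples, with $m=2r$. Each has a vertex adjacent to all others, so part (b) applies too.

| $G$ | $\alpha(G)$ | $\beta(G)$ |
|---|---|---|
| $K_m$ | $r(r-1)^2/2$ | $\alpha(G)+\mathrm{cr}(K_{m+1})$ |
| $W_{m-1}$ | $((r-1)^2+1)/2$ | $\alpha(G)+1$ |
| $K_5$ with a pendant edge | $4$ | $7$ |

To check these values, note that $\sum_{v\neq u}g_\pi(u,v)=(r-1)^2$ for every $u$ and $\pi$. With the symmetry of $K_m$, this gives the first row.

For the wheel, the spokes contribute $(r-1)^2$ to $\mathrm{ov}$, the rim contributes at least $1$, and $W_{m-1}+D_1$ is nonplanar. Inserting the hub into the order of the rim attains both bounds. For wheels of even order, this confirms up to an additive constant the value of $\mathrm{cr}(W_{m-1}+C_n)$ conjectured by Yue et al. (see [16]).

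In the last row, the edges of $K_5$ always contribute $8$ to $\mathrm{ov}$, and $G+D_1$ contains $K_6$, which needs three crossings. Both bounds are attained by placing the pendant vertex next to its neighbour, along an uncrossed edge of an optimal drawing of $K_6$.

We finish this section by showing that Theorem 11(a), as stated, needs its parity assumption.

**Proposition 12.** *There is a multigraph $G$ on seven vertices such that, for all $n$ divisible by $4$,*
$$\mathrm{cr}(G+D_n)\le Z(7,n)+\big(\alpha(G)-\tfrac14\big)n+O(1).$$

*Proof.* Take an octahedron with poles $p,z$ and equator $1,2,3,4$. Colour its faces alternately black and white, with $p12$ black. Put a centre in each black face. Join it to the three corners of that face, and across each side to the far corner of the adjacent white face. This draws $K_{6,4}$ with three crossings in each white face. Every side of the octahedron is crossed once.

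Replace $p$ by two copies $p$ and $p'$, on a short segment running along the sides $p1$ and $p3$, with $p$ nearer to $1$. This adds six crossings, and gives a drawing of $K_{7,4}$ with $18$ crossings.

Now join each pair of the seven vertices by a curve following the sides of the octahedron, and join $p$ to $p'$ directly. Passing an unsplit vertex costs two crossings. Route $13$ and $24$ past $z$, route $pz$ past $1$, and route $p'z$ past $3$. The numbers $c(u,v)$ of legs crossed are as follows.

| pairs | $c$ |
|---|---|
| $pp'$ | 0 |
| $12,\ 34,\ z1,\ z2,\ z3,\ z4,\ p1,\ p'3$ | 1 |
| $23,\ 41,\ p2,\ p4,\ p'2,\ p'4$ | 2 |
| $p3,\ p'1$ | 3 |
| $13,\ 24,\ pz,\ p'z$ | 4 |

Suppose that $c=2\,\mathbb E\,g_\pi$ for a random cyclic order $\pi$. Since $g_\pi\le2$, the last row forces $\pi$ to be the order $1234$ or its reverse, with $z$ in one gap and $p,p'$ in the opposite gap. The equation $c(p',1)-c(p,1)=2$ forces $p$ to be nearer to $1$ than $p'$ is.

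Let $\rho$ be the probability that $z$ lies in gap $12$ or gap $34$. In that event,
$$g_\pi(1,2)+g_\pi(3,4)=3,\qquad g_\pi(p',2)-g_\pi(p,2)=-1.$$
Otherwise these two quantities are $0$ and $1$. The table gives $\rho=1/3$ from the first quantity and $\rho=1/2$ from the second, a contradiction.

So $c$ lies outside the convex hull of the vectors $2g_\pi$. There are therefore integer weights $\omega(u,v)$ with $\sum\omega c<2\sum\omega g_\pi$ for every $\pi$. The entries of $c$ and of every $2g_\pi$ sum to $42$, so we may add a constant to make the weights positive. Let $G$ have these edge multiplicities. Then $\sum\omega c\le4\alpha(G)-1$.

Replace each centre by $t$ copies. This draws $K_{7,4t}$ with $18t^2+36\binom t2=Z(7,4t)$ crossings. The edges of $G$ add $t\sum\omega c+O(1)$ more. ∎

## 7 Conclusions

For graphs of even order, the growth of $\mathrm{cr}(G+D_n)$ is determined by a cyclic arrangement problem on $G$. For almost all of these graphs, the growth of $\mathrm{cr}(G\Box S_n)$ is determined by the same problem together with drawings of $G+D_1$. The reason is that every optimal drawing of $K_{m,n}$ with $m$ and $n$ even consists of edge-disjoint closed curves bisecting the roots, and an inserted edge must cross each curve that separates its ends.

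Three questions remain. First, we have not determined the bounded term in Theorem 11. Second, we have not determined the linear term for odd order; Proposition 12 uses parallel edges, and we do not know whether the formula for joins fails for any simple graph. Third, part (b) needs some connectivity assumption, since a path on $m$ vertices has a product with $S_n$ whose crossing number is only $(m-2)Z(n)$ [4]. For sparse graphs in general, even the quadratic term of $\mathrm{cr}(G\Box S_n)$ is not settled by our method.
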